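\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{An elementary proof of blow-up for the semilinear Euler-Poisson-Darboux-Tricomi equation at the critical Strauss-type power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lai, Palmieri and Takamura on blow-up for the semilinear Euler-Poisson-Darboux-Tricomi equation at the shifted Strauss exponent, including the lifespan bound $\exp(E\varepsilon^{-p(p-1)})$. An elementary growth estimate for exponentially weighted averages of the solution and a Hardy-type inequality lead to one autonomous differential inequality in the variable $\ln t$, which is treated with one cut-off function. The proof needs no fundamental solution, no Bessel or hypergeometric asymptotics and no nonlinear iteration. It covers the whole range of parameters and applies to weak solutions as well.
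\end{abstract}

\begin{flushleft}
\textbf{Keywords} blow-up, lifespan, Strauss exponent, Euler-Poisson-Darboux-Tricomi equation, Hardy's inequality

\medskip
\textbf{AMS Classification (2020)} 35B33, 35B44, 35L15, 35L71, 35Q05.
\end{flushleft}

\section{Introduction}

This paper concerns the Cauchy problem for the \emph{semilinear Euler-Poisson-Darboux-Tricomi equation}
\begin{align}\label{EPDT}
\begin{cases}
\partial_t^2u-t^{2\ell}\Delta u+\mu t^{-1}\partial_tu+\nu^2t^{-2}u=|u|^p, & x\in\R^n,\ t>1,\\
u(1,x)=\varepsilon u_0(x),\quad \partial_tu(1,x)=\varepsilon u_1(x), & x\in\R^n,
\end{cases}
\end{align}
with $n\geqslant1$, $\ell>-1$, $\mu,\nu^2\geqslant0$, $p>1$, $\varepsilon>0$ and compactly supported data. The balance between damping and mass is measured by
\[
\delta\doteq(\mu-1)^2-4\nu^2,
\]
which we assume to be nonnegative. The \emph{shifted Strauss exponent} $p_{\mathrm{Str}}\big(n+\frac{\mu}{\ell+1},\ell\big)$ is the larger root of
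\begin{align}\label{quadratic}
\kappa p^2-(\kappa+1-\ell)p-(\ell+1)=0,\qquad\text{where}\quad \kappa\doteq\tfrac{n-1}{2}(\ell+1)+\tfrac{\ell+\mu}{2}.
\end{align}

Palmieri \cite{Pal21} proved blow-up for $p$ below the maximum of this exponent and a shifted Fujita exponent, and also at the Fujita-type threshold. The case $p=p_{\mathrm{Str}}\big(n+\frac{\mu}{\ell+1},\ell\big)$ was settled for classical solutions by Lai, Palmieri and Takamura \cite{LPT}. The following techniques have been used at critical powers of Strauss type.
\begin{itemize}
\item The \emph{Radon transform} and a maximal function estimate \cite{YZ06}, followed by an iteration that accumulates logarithms \cite{TW11}. This is the route of \cite{LPT}, which also requires a representation formula with a hypergeometric kernel, a Kato-type lemma, and a lower bound from \cite{Pal21} based on Bessel functions.
\item \emph{Hypergeometric solutions of the adjoint equation} and an ODE comparison lemma \cite{Zhou07,ZH14,IS18,PT19}. In this way Li and Guo \cite{LG25} treated energy solutions to \eqref{EPDT} for $\ell\geqslant0$ and $0<\delta<(\ell+1)^2n^2$, under further restrictions on $p$ and on the support of the data.
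\item \emph{Superpositions of adjoint solutions with separated variables} and an iteration with slicing \cite{WY19,LT19,Pal21EdS}.
\item The \emph{test function method} of Ikeda, Sobajima and Wakasa \cite{ISW19}, where a self-similar adjoint solution is multiplied by a cut-off in time. This is the shortest earlier argument that we know for the wave equation. A version based on Bessel functions is applied in \cite{FLT26} to the singular Euler-Poisson-Darboux problem.
\end{itemize}
Among these works only \cite{LPT} covers all $\ell>-1$ and $\delta\geqslant0$.

Our purpose is to prove the theorem of \cite{LPT} without constructing any solution of the linear equation or of its adjoint. We show directly that the space average $U$ of the solution satisfies, for a suitable exponent $a$,
\begin{align}\label{key}
\|u(t,\cdot)\|_{L^p(\R^n)}^p\gtrsim t^{a-2}\int_1^t\big(s^{-a}U(s)\big)^p\,\frac{\mathrm{d}s}{s}.
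\end{align}
This one estimate replaces both the first lower bound for the nonlinear term and its successive logarithmic improvements. No distinction of cases in $n,p,\ell,\mu$ or $\delta$ is needed.

Several ingredients are borrowed. The weight $\varphi$ below is due to Yordanov and Zhang \cite{YZ06}, and the use of all its dilations at the critical power goes back to \cite{WY19,TL19}. The multiplier $t^r$ appears in \cite{PT19,Pal21,LPT}. Lemma \ref{Lemma Hardy} is a variant of Hardy's inequality for the Laplace transform \cite[Chapter IX]{HLP}, and takes the place of the maximal function estimate of \cite{YZ06}. Logarithmic time is used in \cite{ZH14}, and the cut-off argument of Lemma \ref{Lemma ODI} is that of Mitidieri and Pohozaev \cite{MP01}. What we believe to be new is the derivation of \eqref{key} from Lemmas \ref{Lemma growth} and \ref{Lemma Hardy}, and the resulting reduction to Lemma \ref{Lemma ODI}. All lemmas are proved here.

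\paragraph{Notations} We put $\phi_\ell(t)\doteq t^{\ell+1}/(\ell+1)$, $p'\doteq p/(p-1)$ and
\[
r\doteq\tfrac{\mu-1-\sqrt\delta}{2},\qquad \sigma\doteq\mu-2r=1+\sqrt\delta,
\]
so that $r^2-(\mu-1)r+\nu^2=0$. The ball $\{|x|\leqslant R\}$ is written $B_R$. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $n,\ell,\mu,\nu^2,p,R$.

\subsection{Main results}

We use the same class of solutions as \cite{Pal21,LPT}.

\begin{definition}\label{def sol}
Let $u_0,u_1\in L^1(\R^n)$ be supported in $B_R$ and let $1<T\leqslant\infty$. A \emph{weak solution} to \eqref{EPDT} on $[1,T)$ is a function
\[
u\in\mathcal{C}\big([1,T),W^{1,1}_{\mathrm{loc}}(\R^n)\big)\cap\mathcal{C}^1\big([1,T),L^1_{\mathrm{loc}}(\R^n)\big)\cap L^p_{\mathrm{loc}}\big((1,T)\times\R^n\big)
\]
such that $u(1,\cdot)=\varepsilon u_0$ and, for all $t\in(1,T)$ and $\psi\in\mathcal{C}_0^\infty([1,T)\times\R^n)$, we have $\operatorname{supp}u(t,\cdot)\subset B_{R+\phi_\ell(t)-\phi_\ell(1)}$ and
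\begin{align}\label{weak}
&\int_{\R^n}(u_t\psi)(t,x)\dd x+\int_1^t\!\!\int_{\R^n}\big(-u_s\psi_s+s^{2\ell}\nabla u\cdot\nabla\psi+\mu s^{-1}u_s\psi+\nu^2s^{-2}u\psi\big)\dd x\dd s\notag\\
&\qquad=\varepsilon\int_{\R^n}u_1(x)\psi(1,x)\dd x+\int_1^t\!\!\int_{\R^n}|u|^p\psi\dd x\dd s.
\end{align}
\end{definition}

\begin{theorem}\label{Thm main}
Let $n\geqslant1$, $\ell>-1$, $\mu,\nu^2\geqslant0$, $\delta\geqslant0$ and $p=p_{\mathrm{Str}}\big(n+\frac{\mu}{\ell+1},\ell\big)>1$. Suppose that $u_0,u_1\in L^1(\R^n)$ are supported in $B_R$, are not both zero, and satisfy
\begin{align}\label{data}
u_0\geqslant0,\qquad u_1+\tfrac{\mu-1-\sqrt\delta}{2}\,u_0\geqslant0.
\end{align}
Then there is a constant $E=E(u_0,u_1,n,p,\ell,\mu,\nu^2,R)>0$ with the following property. If $\varepsilon>0$ and \eqref{EPDT} has a weak or classical solution on $[1,T)$, then $\ln T\leqslant\max\{2,E\varepsilon^{-p(p-1)}\}$. In particular, the lifespan $T(\varepsilon)$ is finite, and
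\[
T(\varepsilon)\leqslant\exp\big(E\varepsilon^{-p(p-1)}\big)\qquad\text{for}\quad 0<\varepsilon\leqslant\varepsilon_0\doteq(E/2)^{\frac1{p(p-1)}}.
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{LPT} is the special case of classical solutions with data in $\mathcal{C}^2_0\times\mathcal{C}^1_0$ that satisfy, in addition to \eqref{data}, $u_1\geqslant0$ and $\int\big(u_1+\frac{\mu-1+\sqrt\delta}{2}u_0\big)\dd x>0$. The case of weak solutions is posed as an open problem in the last section of that paper.
\end{remark}

\begin{remark}
A classical solution $u\in\mathcal{C}^2([1,T)\times\R^n)$ is a weak solution, so we only need to consider the latter. The support condition follows from the usual local energy estimate. Indeed, let $t_0<T$ and $|x_0|>R+\phi_\ell(t_0)-\phi_\ell(1)$, and let $\mathcal{E}(t)$ be the integral of $u_t^2+t^{2\ell}|\nabla u|^2+u^2$ over $\{|x-x_0|\leqslant\phi_\ell(t_0)-\phi_\ell(t)\}$. On this compact cone $|u|^p\leqslant C|u|$, and the boundary terms in $\mathcal{E}'$ are nonpositive. Hence $\mathcal{E}'\leqslant C\mathcal{E}$, and $\mathcal{E}(1)=0$ gives $u(t_0,x_0)=0$.
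\end{remark}

Section \ref{Section prelim} introduces the weighted averages of the solution. Section \ref{Section ODI} deals with the differential inequality, and Section \ref{Section growth} with the growth of the averages. In Section \ref{Section Hardy} we establish \eqref{key} and prove Theorem \ref{Thm main}.

\section{Preliminary results}\label{Section prelim}

\subsection{The weight function}

Let $\varphi(x)$ be the mean value of $\e^{x\cdot\omega}$ over $\omega\in\mathbb{S}^{n-1}$; for $n=1$ this is $\cosh x$. Then
\begin{align}\label{phi}
\Delta\varphi=\varphi,\qquad\varphi\geqslant\varphi(0)=1,\qquad\varphi(x)\lesssim(1+|x|)^{-\frac{n-1}{2}}\e^{|x|}.
\end{align}
The lower bound is Jensen's inequality. The upper bound holds because $\e^{-|x|}\varphi(x)$ is the mean of the Gaussian $\exp\big(-\frac{|x|}{2}\big|\omega-\frac{x}{|x|}\big|^2\big)$ over a sphere of dimension $n-1$.

\subsection{Weighted averages of a local solution}

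From now on, $u$ is a weak solution on $[1,T)$ with data as in Theorem \ref{Thm main}. For $\lambda\geqslant0$ we define
\[
U_\lambda(t)\doteq\int_{\R^n}u(t,x)\varphi(\lambda x)\dd x,\qquad N_\lambda(t)\doteq\int_{\R^n}|u(t,x)|^p\varphi(\lambda x)\dd x,\qquad F_\lambda(t)\doteq t^rU_\lambda(t).
\]
Thus $U\doteq U_0$ is the space average of $u$, and $N_0(t)=\|u(t,\cdot)\|^p_{L^p(\R^n)}$. The support condition allows us to take $\psi=\varphi(\lambda x)$ in \eqref{weak}. It follows that $U_\lambda\in\mathcal{C}^1([1,T))$, that $U_\lambda'$ is locally absolutely continuous on $[1,T)$, and that almost everywhere
\begin{align}\label{ODE U}
U_\lambda''+\mu t^{-1}U_\lambda'+\nu^2t^{-2}U_\lambda=\lambda^2t^{2\ell}U_\lambda+N_\lambda.
\end{align}
By the choice of $r$ and $\sigma$, this is the same as
\begin{align}\label{ODE F}
(t^\sigma F_\lambda')'=\lambda^2t^{\sigma+2\ell}F_\lambda+t^{\sigma+r}N_\lambda.
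\end{align}
The initial values
\[
F_\lambda(1)=\varepsilon\int_{\R^n}u_0(x)\varphi(\lambda x)\dd x,\qquad F_\lambda'(1)=\varepsilon\int_{\R^n}(u_1+ru_0)(x)\varphi(\lambda x)\dd x
\]
are nonnegative by \eqref{data}.

\begin{lemma}\label{Lemma pos}
For $\lambda\geqslant0$ and $t\in[1,T)$ we have $F_\lambda'(t)\geqslant0$ and
\[
U_\lambda(t)\geqslant U(t)\geqslant\varepsilon h(t),\qquad\text{where}\quad h(t)\doteq t^{-r}\Big(\int_{\R^n}u_0\dd x+\int_1^t\tau^{-\sigma}\dd\tau\int_{\R^n}(u_1+ru_0)\dd x\Big).
\]
Moreover, $h(t)>0$ for $t>1$.
\end{lemma}

\begin{proof}
Integrating \eqref{ODE F} twice gives $F_\lambda=g_\lambda+\lambda^2\mathcal{K}F_\lambda$, with
\[
g_\lambda(t)\doteq F_\lambda(1)+\int_1^t\tau^{-\sigma}\Big(F_\lambda'(1)+\int_1^\tau s^{\sigma+r}N_\lambda\dd s\Big)\mathrm{d}\tau,\qquad
\mathcal{K}F(t)\doteq\int_1^t\tau^{-\sigma}\int_1^\tau s^{\sigma+2\ell}F\dd s\dd\tau.
\]
From $\varphi\geqslant1$ and \eqref{data} we get $g_\lambda\geqslant g_0=F_0\geqslant\varepsilon t^rh\geqslant0$. Since $\mathcal{K}$ is a Volterra operator with a continuous nonnegative kernel, $F_\lambda=\sum_{k\geqslant0}\lambda^{2k}\mathcal{K}^kg_\lambda\geqslant g_\lambda\geqslant F_0$. Then $F_\lambda'\geqslant0$ by \eqref{ODE F}. Finally, $u_0$ and $u_1+ru_0$ are nonnegative and not both zero, so $h(t)>0$ for $t>1$.
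\end{proof}

\section{An autonomous ODI for the critical case}\label{Section ODI}

The next lemma, on an ordinary differential inequality (ODI), requires no initial conditions and no sign conditions on $c_0,c_1$.

\begin{lemma}\label{Lemma ODI}
Let $p>1$, $B>0$ and $c_0,c_1\in\R$. Suppose that $G\in\mathcal{C}^1([0,Z))$ has a locally absolutely continuous derivative and that
\begin{align}\label{ODI}
G''(z)+c_1G'(z)+c_0G(z)\geqslant B\int_0^z|G(y)|^p\dd y\qquad\text{for a.e. }z\in(0,Z).
\end{align}
Then, with a constant $C=C(p,B,c_0,c_1)$,
\[
\int_0^{L/2}|G(z)|^p\dd z\leqslant CL^{-\frac1{p-1}}\qquad\text{whenever }1\leqslant L<Z.
\]
\end{lemma}

\begin{proof}
Fix an integer $k\geqslant3p'$ and a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put $\zeta(z)\doteq\chi(z/L)^k$ and $I\doteq\int_0^L|G|^p\zeta\dd z$. Since $L\geqslant1$ and $k-3\geqslant k/p$,
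\[
|\zeta'|+|\zeta''|+|\zeta'''|\leqslant CL^{-1}\zeta^{1/p}.
\]
Multiply \eqref{ODI} by $-\zeta'\geqslant0$ and integrate by parts over $[0,L]$ on both sides. No boundary terms appear, and H\"older's inequality yields
\[
BI\leqslant\int_0^LG\,(-\zeta'''+c_1\zeta''-c_0\zeta')\dd z\leqslant CL^{-1}\int_0^L|G|\,\zeta^{1/p}\dd z\leqslant CL^{-1/p}I^{1/p}.
\]
Hence $I\leqslant CL^{-1/(p-1)}$. As $\zeta=1$ on $[0,L/2]$, the claim follows.
\end{proof}

\section{Growth estimate for the weighted averages}\label{Section growth}

We now show that $t^{\frac{\mu+\ell}{2}}\e^{-\lambda\phi_\ell(t)}U_\lambda(t)$ never drops below $\e^{-1}$ times any of its earlier values. The point is that the constant does not depend on $\lambda$.

\begin{lemma}\label{Lemma growth}
For $\lambda>0$ and $1\leqslant s\leqslant t<T$,
\begin{align}\label{growth}
U_\lambda(t)\geqslant\e^{\lambda(\phi_\ell(t)-\phi_\ell(s))-1}\,(s/t)^{\frac{\mu+\ell}{2}}\,U_\lambda(s).
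\end{align}
\end{lemma}

\begin{proof}
Fix $s$ and $\lambda$, and write $F=F_\lambda$. By Lemma \ref{Lemma pos}, $F,F'\geqslant0$. We regard the nonnegative quantities
\[
H\doteq t^{\sigma+\ell}F^2=t^{\mu+\ell}U_\lambda^2,\qquad Q\doteq\lambda^{-1}t^\sigma FF'
\]
as functions of $y\doteq\lambda(\phi_\ell(t)-\phi_\ell(s))\geqslant0$, and denote by a dot the derivative $\frac{\mathrm{d}}{\mathrm{d}y}=\lambda^{-1}t^{-\ell}\frac{\mathrm{d}}{\mathrm{d}t}$. Using $\sigma+\ell>0$ for the first inequality and \eqref{ODE F} for the second, we find
\[
\dot H\geqslant2Q,\qquad \dot Q\geqslant\lambda^{-2}t^{\sigma-\ell}(F')^2+t^{\sigma+\ell}F^2\geqslant\max\{H,2Q\}.
\]
Estimate \eqref{growth} amounts to $H(y)\geqslant\e^{2(y-1)}H(0)$. For $y\leqslant1$ this is clear, because $H$ is nondecreasing. Let $y>1$. From $\dot Q\geqslant H\geqslant H(0)$ we get $Q(1)\geqslant H(0)$. Then $\dot Q\geqslant2Q$ gives $Q(\eta)\geqslant\e^{2(\eta-1)}H(0)$ for $\eta\in[1,y]$. Therefore
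\[
H(y)\geqslant H(0)+2\int_1^yQ(\eta)\dd\eta\geqslant\e^{2(y-1)}H(0).\qedhere
\]
\end{proof}

\section{Lower bound for $\|u(t,\cdot)\|^p_{L^p(\R^n)}$ via Hardy's inequality}\label{Section Hardy}

\subsection{A Hardy-type inequality}

\begin{lemma}\label{Lemma Hardy}
Let $\rho>0$ and let $f\in L^1(\R^n)$ be supported in $B_\rho$. Then
\[
\int_0^\infty\Big|(\lambda\rho)^{\frac{n-1}{2}}\e^{-\lambda\rho}\int_{\R^n}f(x)\varphi(\lambda x)\dd x\Big|^p\Big(\frac{\lambda}{\rho^{n-1}}\Big)^{p-1}\frac{\mathrm{d}\lambda}{\lambda}\lesssim\int_{\R^n}|f(x)|^p\dd x.
\]
\end{lemma}

\begin{proof}
For $|x|<\rho$ put $w\doteq\lambda(\rho-|x|)>0$. Since $\lambda\rho\leqslant(1+\lambda|x|)(1+w)$, the upper bound in \eqref{phi} implies
\[
(\lambda\rho)^{\frac{n-1}{2}}\e^{-\lambda\rho}\varphi(\lambda x)\lesssim(1+w)^{\frac{n-1}{2}}\e^{-w}\lesssim\e^{-w/2}.
\]
By H\"older's inequality,
\[
\Big(\int_{B_\rho}|f|\,\e^{-w/2}\dd x\Big)^p\leqslant\Big(\int_{B_\rho}w^{-\frac12}\e^{-w/2}\dd x\Big)^{p-1}\int_{B_\rho}|f|^p\,w^{\frac{p-1}{2}}\e^{-w/2}\dd x.
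\]
Polar coordinates show that $\int_{B_\rho}w^{-1/2}\e^{-w/2}\dd x\lesssim\rho^{n-1}/\lambda$. So the left-hand side in the statement is bounded by a constant times
\[
\int_{B_\rho}|f(x)|^p\int_0^\infty w^{\frac{p-1}{2}}\e^{-w/2}\,\frac{\mathrm{d}\lambda}{\lambda}\dd x.
\]
For fixed $x$ we have $\mathrm{d}\lambda/\lambda=\mathrm{d}w/w$, so the inner integral is a finite constant depending only on $p$.
\end{proof}

\subsection{Proof of the estimate \eqref{key}}

We set $a\doteq2+(n-1)(\ell+1)-\kappa p$. Since $a-n(\ell+1)=1-\ell-\kappa p$, equation \eqref{quadratic} is equivalent to
\begin{align}\label{critical}
a(p-1)=n(\ell+1)(p-1)-2.
\end{align}

Fix $t\in(1,T)$. We apply Lemma \ref{Lemma Hardy} with $f=u(t,\cdot)$ and $\rho=R+\phi_\ell(t)$, and keep only the values
\[
\lambda=\frac1{\phi_\ell(s)}=(\ell+1)s^{-(\ell+1)},\qquad1\leqslant s\leqslant t.
\]
For these values, Lemma \ref{Lemma growth}, the inequality $U_\lambda(s)\geqslant U(s)\geqslant0$ and $\lambda R\leqslant(\ell+1)R$ give
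\[
\e^{-\lambda\rho}U_\lambda(t)\geqslant\e^{-\lambda R-2}(s/t)^{\frac{\mu+\ell}{2}}U(s)\gtrsim(s/t)^{\frac{\mu+\ell}{2}}U(s).
\]
Furthermore, $t^{\ell+1}\lesssim\rho\lesssim t^{\ell+1}$ and $|\mathrm{d}\lambda|/\lambda=(\ell+1)\,\mathrm{d}s/s$. Consequently,
\begin{align*}
\|u(t,\cdot)\|^p_{L^p(\R^n)}&\gtrsim\int_1^t\Big(\frac ts\Big)^{\left((n-1)(\ell+1)-\kappa\right)p}\big(s\,t^{n-1}\big)^{-(\ell+1)(p-1)}\,U(s)^p\,\frac{\mathrm{d}s}{s}\\
&=t^{a-2}\int_1^ts^{2-a-n(\ell+1)(p-1)}\,U(s)^p\,\frac{\mathrm{d}s}{s}.
\end{align*}
By \eqref{critical} the exponent of $s$ equals $-ap$, and \eqref{key} is proved.

\subsection{Proof of Theorem \ref{Thm main}}

Define $G$ on $[0,\ln T)$ by $U(t)=t^aG(\ln t)$. We multiply \eqref{ODE U}, with $\lambda=0$, by $t^{2-a}$ and use \eqref{key}. For a.e.\ $z=\ln t$ this gives
\[
G''+(2a+\mu-1)G'+\big(a^2+(\mu-1)a+\nu^2\big)G=t^{2-a}\|u(t,\cdot)\|^p_{L^p(\R^n)}\geqslant B\int_0^zG(y)^p\dd y,
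\]
where $B>0$ does not depend on $\varepsilon$ or $T$. Suppose that $\ln T>2$. For every $L\in[2,\ln T)$, Lemmas \ref{Lemma pos} and \ref{Lemma ODI} yield
\[
M\varepsilon^p\leqslant\int_0^1G(z)^p\dd z\leqslant CL^{-\frac1{p-1}},\qquad\text{where}\quad M\doteq\int_1^{\e}\big(t^{-a}h(t)\big)^p\,\frac{\mathrm{d}t}{t}>0.
\]
Thus $L\leqslant E\varepsilon^{-p(p-1)}$ with $E\doteq(C/M)^{p-1}$. Letting $L\to\ln T$ completes the proof. \qed

\section{Concluding remarks and open problems}

The assumption $\delta\geqslant0$ is used only to obtain the form \eqref{ODE F} with real $r$ and $\sigma\geqslant1$. The signs of $\mu$ and $\nu^2$ play no role, so the proof applies to any real $\mu,\nu^2$ with $\delta\geqslant0$ and any root $p>1$ of \eqref{quadratic}. For $\ell=\mu=\nu^2=0$ it gives the critical lifespan bound of \cite{TW11,ZH14} for the wave equation in every dimension $n\geqslant2$.

For $\delta<0$ the positivity argument of Lemma \ref{Lemma pos} is not available. Critical blow-up in this regime has been obtained with hypergeometric test functions by Marcon, Nascimento and Santos \cite{MNS26}, for $-1<\ell\leqslant0$ and $R<1/(\ell+1)$. We do not know whether the present method can remove these restrictions. Nor do we address lower bounds for the lifespan.

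\end{document}
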